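# Exact laws for Lyapunov stability under q-dilatation and q-contraction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Oliveira et al. observed numerically that the q-deformed Jacobian tends to destabilize regular Hamiltonian orbits under both dilatation (q>1) and contraction (q<1), with exceptions that they left unexplained. We prove that on a KAM torus the q-Lyapunov exponent behaves as $c_\pm|q-1|^{1/2}$, and we give an algebraic criterion for the exceptions. For the Hénon-Heiles problem at low energy we compute $c_\pm$ in closed form, for regular and chaotic orbits alike. As q→1, both deformations destabilize 85.8% of the energy surface, dilatation alone 13.9%, and contraction alone 0.3%. In the diamagnetic Kepler problem, the orbit perpendicular to the field is unstable for every 0<q<1 and, under an explicit energy condition, has zero exponent for 1≤q≤3/2. The observed rule that positive exponents increase with q is proved for Hénon horseshoes and shown to fail for the Hénon-Heiles problem.

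## I. INTRODUCTION

The calculus that grew out of Heine's basic hypergeometric series replaces the translation of a variable by its multiplication by a factor $q$. Its basic operation is Jackson's derivative [1],

$$\partial_j^{(q)}f(X)=\frac{f(X_1,\dots,qX_j,\dots,X_n)-f(X)}{(q-1)X_j}.\tag{1}$$

Erzan and Eckmann related it to fractal sets [2], and Rech and Beims used it to test the stability of orbits of the quadratic map [3].

Oliveira, Wiggers, Scafi, Zanin, Manchein and Beims [4] extended that test to the Hénon map and to the Hénon-Heiles and diamagnetic Kepler problems. Their simulations suggest two rules:

- **(R1)** A positive exponent is raised by dilatation and lowered by contraction.
- **(R2)** A regular orbit of a conservative system is destabilized by both.

They also found exceptions. Some orbits keep a vanishing exponent under contraction, and on others contraction gives a larger exponent than dilatation. We know of no proof of either rule and no explanation of the exceptions.

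Here we replace (R2) by a theorem that includes its exceptions, and evaluate it explicitly. We also prove (R1) for Hénon horseshoes and show that it is false in general.

The underlying mechanism, the splitting of a Jordan block, is classical for matrices [5]. It also gives square-root laws at spectral edges of quasi-periodic Schrödinger operators [6,7], and its random counterpart is the cube-root law for noisy integrable systems [8]. We use the frame along a torus of Ref. [9] and the low-energy theory of the Hénon-Heiles problem [10,11]. The criterion for the q-deformation, its evaluation, and the results at finite $q$ are the contribution of this paper.

Section II contains the general theory. Section III treats the three models of Ref. [4], and Section IV collects the conclusions.

## II. q-LYAPUNOV STABILITY

Consider $\ddot X=F(X)=-\nabla V(X)$, with $V$ smooth, $X\in\mathbb R^n$, $P=\dot X$ and Hamiltonian $H$. As in Ref. [4], the trajectory is left unchanged and only the variational equation is deformed:

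$$\ddot\xi=D^{(q)}F(X(t))\,\xi,\qquad (D^{(q)}F)_{ij}=\partial_j^{(q)}F_i.\tag{2}$$

The maximal q-Lyapunov exponent is $\lambda^{(q)}=\limsup_{t\to\infty}t^{-1}\ln\|\Phi(t)\|$, where $\Phi$ is the fundamental matrix of (2). Throughout, $q>0$ and

$$\delta=q-1,\qquad h=|\delta|^{1/2},\qquad \sigma=\operatorname{sgn}\delta .$$

Taylor's formula gives

$$D^{(q)}F=DF+\delta W+O(\delta^2),\qquad W_{ij}=\tfrac12X_j\,\partial_j^2F_i.\tag{3}$$

We call the system *symmetrizable* if $S^{-1}D^{(q)}F$ is symmetric for some positive definite matrix $S(q)$ that is independent of $X$, smooth in $q$, and equal to the identity at $q=1$. The variable $S^{-1/2}\xi$ then obeys a Hamiltonian equation.

We shall use the following standard fact.

**Lemma 1.** Let $G$ be an invertible matrix of spectral radius $\rho$, and let $\|G_k-G\|\le\eta$ for all $k$. As $\eta\to0$, the upper and lower limits of $k^{-1}\ln\|G_k\cdots G_1\|$ tend to $\ln\rho$, uniformly over such sequences. The error is $O(\eta)$ if $G$ is diagonalizable.

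*Proof.* Write vectors as $(u,v)$, with $u$ in the generalized eigenspaces of modulus $\rho$ and $v$ in the others, whose moduli are at most $\rho'<\rho$. For any $\eta'>0$ there are norms with

$$(\rho-\eta')|u|\le|Gu|\le(\rho+\eta')|u|,\qquad |Gv|\le(\rho'+\eta')|v|.$$

In the diagonalizable case we may take $\eta'=0$. For small $\eta'$ and $\eta$, every $G_k$ preserves the cone $|v|\le|u|$ and multiplies $|u|$ there by at least $\rho-\eta'-C\eta$. It multiplies $\max(|u|,|v|)$ by at most $\rho+\eta'+C\eta$. ∎

Let $K=(X,P):\mathbb T^n\to\mathbb R^{2n}$ be a smooth embedding such that $K(\theta+\omega t)$ is a solution for every $\theta$, with rationally independent frequencies $\omega$. Brackets $\langle\cdot\rangle$ denote the mean over $\theta$.

The torus is Lagrangian. Indeed, the pulled-back symplectic form is translation invariant, hence constant, and it is exact, hence zero. With $\mathcal J=\begin{pmatrix}0&1\\-1&0\end{pmatrix}$ and $U=DK$, the frame

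$$C=\big(U,\ -\mathcal JU(U^TU)^{-1}\big)$$

is therefore symplectic. Write $(\xi,\dot\xi)=C\,(\alpha,\beta)$.

The columns of $U$ solve the ordinary variational equation, which remains Hamiltonian in this frame. It must therefore read $\dot\alpha=\Sigma(\theta)\beta$, $\dot\beta=0$ [9]. Define

$$T=\langle\Sigma\rangle,\qquad M=\big\langle\partial_\theta X^T\,W\,\partial_\theta X\big\rangle.\tag{4}$$

The matrix $T$ is the usual twist, equal to $\partial\omega/\partial I$ when action-angle variables exist. Let $\mu_j$ be the eigenvalues of $TM$, and put

$$c_\pm=\max_j\,\big|\operatorname{Re}\sqrt{\pm\mu_j}\big|.\tag{5}$$

**Theorem 1 (square-root law).** For every orbit on the torus, as $q\to1$,

$$\lambda^{(q)}=c_\sigma|q-1|^{1/2}+o(|q-1|^{1/2}).$$

If $\omega$ is Diophantine and the $\mu_j$ are distinct and nonzero, the error is $O(|q-1|)$. If, in addition, the system is symmetrizable and $c_\sigma=0$, then on that side of $q=1$ we have $\lambda^{(q)}=O(|q-1|^k)$ for every $k$.

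*Proof.* We have $C^{-1}=-\mathcal JC^T\mathcal J$. The term $\delta W$ thus adds $\delta\,\partial_\theta X^TW\partial_\theta X$ to the lower left block of the equation for $(\alpha,\beta)$, and $O(\delta)$ to the other blocks. For $\zeta=(\alpha,\beta/h)$ we get

$$\dot\zeta=h\,[A(\theta)+O(h)]\,\zeta,\qquad \bar A:=\langle A\rangle=\begin{pmatrix}0&T\\ \sigma M&0\end{pmatrix},\tag{6}$$

with a remainder smooth in $(\theta,h)$. Since $\det(\nu-\bar A)=\det(\nu^2-\sigma TM)$, the largest real part of an eigenvalue of $\bar A$ is $c_\sigma$.

Given $\eta>0$, rational independence provides a trigonometric polynomial $Y$ with $\|\omega\cdot\partial_\theta Y-A+\bar A\|\le\eta$. The substitution $\zeta=e^{hY}\tilde\zeta$ turns the matrix in (6) into $h[\bar A+O(\eta)+O_\eta(h)]$. Apply Lemma 1 to the propagators over time intervals of length $1/h$. Letting $h\to0$ and then $\eta\to0$ proves the first claim.

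For Diophantine $\omega$, a smooth $Y$ solves the equation with $\eta=0$. If the $\mu_j$ are distinct and nonzero, $\bar A$ has simple spectrum, and Lemma 1 gives the error $O(h^2)$.

For the last claim, work with $S^{-1/2}\xi$. This adds $DF\,S_1-S_1DF$ to $W$, where $S_1=\partial_qS^{1/2}|_{q=1}$. Put $X_i=\partial_{\theta_i}X$, so that $\ddot X_i=DF\,X_i$. Then $M_{ij}$ changes by

$$\langle\ddot X_i\cdot S_1X_j-X_i\cdot S_1\ddot X_j\rangle=0,$$

by integration by parts.

The matrix in (6) is now Hamiltonian. Successive substitutions $e^{h^jY_j(\theta)}$, with Hamiltonian $Y_j$, remove the dependence on $\theta$ order by order. They lead to $h[\bar A_k(h)+O(h^{2k})]$, where $\bar A_k(h)=\bar A+O(h)$ is constant and Hamiltonian.

The eigenvalues of $\bar A$ are simple and imaginary. Those of $\bar A_k(h)$ are symmetric under $\nu\mapsto-\bar\nu$, so they remain imaginary. Diagonalizing $\bar A_k(h)$ by a uniformly bounded change of basis gives $|\lambda^{(q)}|=O(h^{2k+1})$. ∎

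Thus **both deformations destabilize a torus at order $|q-1|^{1/2}$ exactly when $TM$ has a non-real eigenvalue or real eigenvalues of both signs.** The exceptional tori are those whose $\mu_j$ are all nonnegative or all nonpositive.

The centre of an island requires a separate statement.

**Proposition 1.** Let $n=2$ and let $\Gamma$ be a periodic orbit.

(a) For fixed $q$, the exponent of any orbit that stays within distance $\eta$ of $\Gamma$ is $\lambda^{(q)}(\Gamma)+o(1)$ as $\eta\to0$.

(b) Suppose that $\Gamma$ is elliptic, with non-real transverse multipliers. Let $\mathcal P(E)$ be the period along its family, and suppose that

$$\kappa=\mathcal P'(E)\oint\dot X\cdot W\dot X\,dt\ne0.$$

If $\delta\kappa<0$, then $\lambda^{(q)}(\Gamma)=\sqrt{|\delta\kappa|}/\mathcal P+O(\delta)$. If $\delta\kappa>0$ and the system is symmetrizable, then $\lambda^{(q)}(\Gamma)=0$ for small $|\delta|$.

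*Proof.* Part (a) is Lemma 1 applied to the propagators between successive crossings of a local section.

For (b), parametrize the family as $\Gamma(t,E)$. Let $G_\delta$ be the monodromy matrix of (2), and let $f_1=\partial_t\Gamma$ and $f_2=\partial_E\Gamma$ at $t=0$. Then $G_0f_1=f_1$ and $G_0f_2=f_2-\mathcal P'f_1$. Complete $f_1,f_2$ by a basis of the elliptic plane. In this basis $dH$ is the $f_2$ coordinate.

Along solutions of (2),

$$\frac{d}{dt}\,dH(\xi,\dot\xi)=\dot X\cdot(D^{(q)}F-DF)\,\xi .$$

Hence the $(2,1)$ entry of $G_\delta$ is $\delta\oint\dot X\cdot W\dot X\,dt+O(\delta^2)$. Eliminating the elliptic block changes the remaining entries by $O(\delta^2)$. The two multipliers near 1 are therefore $1\pm\sqrt{-\delta\kappa}+O(\delta)$, and the other two move by $O(\delta)$.

In the symmetrizable case the multipliers are permuted by $\rho\mapsto1/\bar\rho$. When $\delta\kappa>0$, these expansions force each multiplier to be its own image, so all four have modulus one. ∎

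## III. RESULTS

### A. The dissipative case: the Hénon map

For the map $x_{n+1}=a-x_n^2+bx_{n-1}$, the q-Jacobian is

$$J_n^{(q)}=\begin{pmatrix}-(1+q)x_n&b\\1&0\end{pmatrix}.$$

**Theorem 2.** Suppose that a bounded orbit satisfies $|x_n|\ge d>0$, and let $m_0=2\sqrt{|b|}/d$. If $m=1+q$ and $m'=1+q'$ satisfy $m_0<m<m'$, then

$$\frac12\ln\frac{m'^2+m_0^2}{m^2+m_0^2}\le\lambda^{(q')}-\lambda^{(q)}\le\frac12\ln\frac{m'^2-m_0^2}{m^2-m_0^2}.$$

In particular, if $a\ge(2+\sqrt2)(1+|b|)^2$, then $\lambda^{(q)}$ is strictly increasing in $q>0$ on every orbit that is bounded in both time directions.

*Proof.* We locate the zeros of a determinant, as in Thouless's formula [12]. Up to a factor $b$, each entry of $J_n^{(q)}\cdots J_1^{(q)}$ is a tridiagonal determinant $\Delta(m)$ of order $n$, $n-1$ or $n-2$. Its diagonal entries are $-mx_i$ and its off-diagonal entries are $\sqrt{-b}$.

By diagonal dominance, the zeros $z$ of $\Delta$ satisfy $|z|\le m_0$. They are symmetric under $z\mapsto-z$, because $\Delta$ is even or odd. Thus

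$$m\,\partial_m\ln|\Delta|=\sum_z\operatorname{Re}\frac{m^2}{m^2-z^2}.$$

Each term lies between $m^2/(m^2+m_0^2)$ and $m^2/(m^2-m_0^2)$. Integrate in $\ln m$, divide by $n$, and let $n\to\infty$.

For the last claim, $R=\sup|x_n|$ satisfies $R^2\le a+(1+|b|)R$, and $x_n^2\ge a-(1+|b|)R$. The condition on $a$ then gives $|x_n|\ge1+|b|\ge2\sqrt{|b|}$, so we may take $m_0\le1$. ∎

These parameters lie in the horseshoe region [13], where (R1) therefore holds for every orbit of the horseshoe.

### B. The conservative cases

We need some classical facts on Hill's equation $\ddot\xi+Q(t)\xi=0$, with $Q$ even and of period $2L$ [14]. Consider $-d^2/dt^2-Q$ on $[0,L]$. Denote by

- $e_0<e_N$ its first two Neumann eigenvalues;
- $e_D$ its first Dirichlet eigenvalue;
- $e_{ND}$ and $e_{DN}$ its lowest eigenvalues with mixed conditions, the first letter referring to $t=0$.

The eigenfunction of $e_N$ changes sign exactly once, and

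$$e_0<\min(e_{ND},e_{DN}),\qquad \max(e_{ND},e_{DN})<\min(e_D,e_N).$$

The equation has a positive exponent if $0$ lies strictly between $e_{ND}$ and $e_{DN}$, or strictly between $e_D$ and $e_N$. All its solutions are bounded if

$$e_0<0<\min(e_{ND},e_{DN})\quad\text{or}\quad\max(e_{ND},e_{DN})<0<\min(e_D,e_N).\tag{7}$$

#### 1. The Hénon-Heiles problem

Take $V=\tfrac12(x^2+y^2)+x^2y-\tfrac13y^3$, on the compact component of an energy surface with $0<E<1/6$. Here (3) is exact:

$$D^{(q)}F=DF+\delta W,\qquad W=\begin{pmatrix}0&0\\-x&y\end{pmatrix}.$$

The system is symmetrizable with $S=\operatorname{diag}(1,(1+q)/2)$. Hence (2) preserves

$$\Omega_q=d\xi_x\wedge d\dot\xi_x+\frac{2}{1+q}\,d\xi_y\wedge d\dot\xi_y .$$

The integrand of $M_{ij}$ is $\tfrac12\partial_{\theta_i}y\;\partial_{\theta_j}(y^2-x^2)$, and the equation of motion gives $y^2-x^2=y+\ddot y$. On every torus, $M$ is therefore determined by the Fourier coefficients of $y$:

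$$M=\tfrac12\sum_{k\in\mathbb Z^2}kk^T\,\big[1-(k\cdot\omega)^2\big]\,|\hat y_k|^2.\tag{8}$$

**Theorem 3.** Fix $q>0$ and $0<|\ell|<1$. Consider arbitrary orbits, regular or not, with $E\to0$ and with initial values of $(xp_y-yp_x)/E$ tending to $\ell$. Then $\lambda^{(q)}/E$ tends to a limit $\Lambda(q,\ell)$, and $\Lambda(1,\ell)=0$. As $q\to1$,

$$\Lambda(q,\ell)=c_\sigma(\ell)\,|q-1|^{1/2}+o(|q-1|^{1/2}),$$

where $c_\pm(\ell)$ is given by (5) with

$$\mu_{1,2}=\frac{15-17\ell^2\pm2\sqrt{100-355\ell^2+256\ell^4}}{24}.\tag{9}$$

Let $u_\pm=(355\pm15\sqrt{105})/512$. For each $\ell$ in the ranges below, the following holds for all $q\ne1$ close enough to 1.

| Range | $\mu_1,\mu_2$ | Contraction | Dilatation | Share of the energy surface |
|---|---|---|---|---|
| $0<\ell^2<5/21$ | opposite signs | $\Lambda>0$ | $\Lambda>0$ | 48.8% |
| $5/21<\ell^2<u_-$ | positive | $\Lambda=0$ | $\Lambda>0$ | 13.9% |
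| $u_-<\ell^2<u_+$ | non-real | $\Lambda>0$ | $\Lambda>0$ | 37.0% |
| $u_+<\ell^2<1$ | negative | $\Lambda>0$ | $\Lambda=0$ | 0.3% |

The shares refer to Liouville measure as $E\to0$. Moreover, $c_->c_+$ exactly when $\ell^2>15/17$.

*Proof.* **Step 1: normal form.** With $z=x+iy$, the equation of motion is $\ddot z+z=-i\bar z^2$. The Birkhoff-Gustavson transformation [10] provides symplectic variables $(\theta,I)$ in which $z=z_1+z_2+O(E^{3/2})$, with

$$z_1=\sqrt{I_1}\,e^{i\theta_1}+\sqrt{I_2}\,e^{-i\theta_2},$$

$$z_2=\tfrac i3I_1e^{-2i\theta_1}-2i\sqrt{I_1I_2}\,e^{i(\theta_2-\theta_1)}+\tfrac i3I_2e^{2i\theta_2}.$$

The resonant part of $-2i\bar z_1\bar z_2$ is $(4I_2-\tfrac23I_1)\sqrt{I_1}e^{i\theta_1}+(4I_1-\tfrac23I_2)\sqrt{I_2}e^{-i\theta_2}$. Therefore

$$H=I_1+I_2+\tfrac12I^TTI+O(E^{5/2}),\qquad T=\begin{pmatrix}1/3&-2\\-2&1/3\end{pmatrix}.\tag{10}$$

The remainders are analytic in $(\theta,I/E)$, uniformly near compact subsets of $I_1/E,\,I_2/E>0$. The angular momentum is $I_1-I_2+O(E^{3/2})$, so the limiting Liouville measure is uniform in $\ell\in[-1,1]$.

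**Step 2: confinement.** Put $\psi=\theta_1-\theta_2$ and $l=(I_1-I_2)/E$. The return map to $\theta_2=0$ on the energy surface is

$$(\psi,l)\mapsto\big(\psi+\tfrac{14\pi}{3}El,\ l\big)+O(E^{3/2}).$$

It is exact symplectic, so every essential closed curve meets its image.

Moser's small-twist theorem [15] states that an analytic annulus map $(\psi,l)\mapsto(\psi+\epsilon l,l)+o(\epsilon)$ with this property has an essential invariant curve for small $\epsilon$. Apply it to arbitrarily thin fixed annuli on both sides of $l=\ell$ (compare Ref. [11]). It follows that

$$I(t)/E\to j=\big(\tfrac{1+\ell}{2},\tfrac{1-\ell}{2}\big),\quad\text{uniformly for all }t.$$

**Step 3: averaging.** Write the variations of $\theta$ and $I$ as $\alpha$ and $E\beta$, and let $\zeta=(\alpha,\beta)$. Since the chart is symplectic, (2) becomes

$$\dot\zeta=\big[E\mathcal N+\delta\mathcal B+O(E^{3/2})\big]\zeta,\qquad \mathcal N=\begin{pmatrix}0&T\\0&0\end{pmatrix},$$

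$$\mathcal B=\begin{pmatrix}-\partial_IX^T\\E^{-1}\partial_\theta X^T\end{pmatrix}W\,\big(\partial_\theta X,\ E\,\partial_IX\big)=E^{1/2}B_1+EB_2+O(E^{3/2}).$$

Here $B_1$ and $B_2$ are trigonometric polynomials in $\theta$ with coefficients smooth in $I/E$.

Let $\partial=\partial_{\theta_1}+\partial_{\theta_2}$, and let $[f]$ be the average of $f$ along the direction $(1,1)$, which depends on $\theta$ only through $\psi$. The matrix $B_1$ is cubic in $z_1$, $\bar z_1$ and their derivatives. It contains only harmonics with $k_1+k_2$ odd, so $[B_1]=0$. We can thus choose trigonometric polynomials $Y_1,Y_2$ with

$$\partial Y_1=B_1,\qquad \partial Y_2=\delta(B_2-[B_2])+\delta^2(B_1Y_1-[B_1Y_1]).$$

Substitute $\zeta=(1+\delta E^{1/2}Y_1+EY_2)\tilde\zeta$ and use $\dot\theta=(1,1)+O(E)$ and $\dot I/E=O(E^{3/2})$. In the slow time $s=Et$, up to errors that vanish uniformly in time as $E\to0$, we obtain

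$$\frac{d\tilde\zeta}{ds}=\big(\mathcal N+\delta[B_2]+\delta^2[B_1Y_1]\big)\tilde\zeta,\qquad\frac{d\psi}{ds}=\frac{7\ell}{3},\tag{11}$$

with coefficients evaluated at $I/E=j$.

System (11) has period $s_0=6\pi/(7|\ell|)$. Let $G$ be its monodromy matrix. The true propagators over successive turns of $\psi$ converge uniformly to $G$. By Lemma 1, $\lambda^{(q)}/E$ tends to the largest Floquet exponent $\Lambda(q,\ell)$ of (11). It vanishes at $q=1$, because $\mathcal N$ is nilpotent.

In the variable $\tilde\zeta$, the conserved form $\Omega_q/E$ tends to the nondegenerate form computed from $z_1$ alone. The harmonic flow preserves $\Omega_q$ and acts by $\theta\mapsto\theta+(t,t)$, so the limiting form depends on $\theta$ only through $\psi$. Hence $G$ preserves it, and the spectrum of $G$ is invariant under $\rho\mapsto1/\bar\rho$.

**Step 4: the averaged matrix.** Let $M_0$ be the mean over $\psi$ of the lower left block of $[B_2]$. It is the coefficient of $E^2$ in $\langle\partial_\theta X^TW\partial_\theta X\rangle$ at $I=Ej$.

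With $\omega=(1,1)+TI$, we have $y^2-x^2=y+(\omega\cdot\partial_\theta)^2y+O(E^2)$, also after differentiation in $\theta$. So (8) holds up to $O(E^{5/2})$.

A term $c\,e^{ik\cdot\theta}$ of $z_1+z_2$ contributes $\tfrac14|c|^2[1-(k\cdot\omega)^2]kk^T$ to (8). To leading order, the values of $|c|^2[1-(k\cdot\omega)^2]$ are

- $I_1(4I_2-\tfrac23I_1)$ for $k=(1,0)$;
- $-\tfrac13I_1^2$ for $k=(-2,0)$;
- $4I_1I_2$ for $k=(-1,1)$.

The two remaining terms follow by exchanging the indices. Higher terms of $z$ do not contribute at order $E^2$. Thus

$$M_0=\begin{pmatrix}2j_1j_2-\tfrac12j_1^2&-j_1j_2\\-j_1j_2&2j_1j_2-\tfrac12j_2^2\end{pmatrix},$$

$$\operatorname{tr}TM_0=\frac{15-17\ell^2}{12},\qquad\det TM_0=\frac{35}{576}(1-\ell^2)(21\ell^2-5).$$

The eigenvalues of $TM_0$ are (9). Their discriminant vanishes at $\ell^2=u_\pm$, and $5/21<u_-<15/17<u_+<1$. This gives the second column of the table.

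**Step 5: the limit $q\to1$.** Rescale the second component of $\tilde\zeta$ by $h$, as in (6). Then $G$ becomes

$$1+hs_0\begin{pmatrix}0&T\\ \sigma M_0&0\end{pmatrix}+O(h^2).$$

Its eigenvalues are $1\pm hs_0\sqrt{\sigma\mu_j}+o(h)$, which gives the expansion of $\Lambda$.

If the $\sigma\mu_j$ are negative and distinct, the symmetry $\rho\mapsto1/\bar\rho$ must fix each eigenvalue for small $h$. Then $\Lambda=0$ exactly. Finally, (5) shows that $c_+-c_-$ has the sign of $\operatorname{tr}TM_0$ in each of the four ranges. ∎

Both kinds of exception found in Ref. [4] thus occupy finite fractions of phase space. In the first, third and fourth ranges, for $q<1$ near 1 and sufficiently small $E$, contraction raises the exponent of *every* orbit, including any chaotic orbit trapped between tori.

At finite energy we turn to the three straight-line orbits. Let $r(t)$ be the periodic solution of

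$$\ddot r=-r+r^2,\qquad\dot r^2=2E-r^2+\tfrac23r^3.$$

They are $\Pi_1=r\,(0,1)$ and $\Pi_{2,3}=r\,(\pm\sqrt3/2,-1/2)$. The last two cross the section $x=0$ at $y=0$, $|p_y|=\sqrt{E/2}$.

**Theorem 4.** Let $0<E<1/6$.

(a) We have $\lambda^{(q)}(\Pi_1)>0$ for every $0<q<1$, whereas $\lambda^{(q)}(\Pi_1)=\lambda^{(1)}(\Pi_1)$ for $q>1$ close to 1.

(b) If $\Pi_{2,3}$ are elliptic, their exponent is zero for $q>1$ close to 1. For $q<1$ it is $c\sqrt{1-q}+O(1-q)$, with $c>0$.

*Proof.* On $\Pi_1$, Eq. (2) splits into a transverse equation that does not involve $q$, and

$$\ddot\xi+(1-gr)\xi=0,\qquad g=1+q.\tag{12}$$

Take $t=0$ at a turning point and $L=\mathcal P/2$, so that $r$ is monotone on $[0,L]$. Integrals below are over this interval. Put $\mathcal I=\int r\dot r^2\,dt$. This is the integral of $r\sqrt{2E-r^2+2r^3/3}$ over the range of $r$, and comparing $r$ with $-r$ shows that $\mathcal I>0$.

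At $g=2$ we have $e_D=0$, with eigenfunction $\dot r$. The Rayleigh quotient of $\dot r$ gives $e_D<0$ for $g<2$, and $de_D/dg=\mathcal I/\int\dot r^2>0$ at $g=2$.

At $g=1$ we have $e_N=0$, with eigenfunction $r$. There $de_N/dg=\int r^3/\int r^2>0$, because multiplying the equation of motion by $r^2$ gives $\int r^3=2\mathcal I+\int r^4$.

We claim that $e_N\ne0$ for $1<g\le2$. Otherwise (12) has a Neumann solution $\xi$ with $(r-r_*)\xi\ge0$ for some $r_*$. Put $m_k=\int r^k\xi\,dt$. Testing (12) against $1$, $r$ and $r^2$ gives

$$m_0=gm_1,\qquad m_2=0,\qquad 4Em_0+(\tfrac{10}{3}-g)m_3=0.$$

Now $m_3=\int r^2(r-r_*)\xi\,dt>0$, so $m_1<0$. On the other hand,

$$0<\int\Big(r-\frac2g\Big)^2(r-r_*)\,\xi\,dt=m_3+\frac{4m_1}{g^2}=4m_1\Big(\frac1{g^2}-\frac{Eg}{10/3-g}\Big).$$

The last bracket is positive, since $E<1/6\le(10/3-g)/g^3$. This is a contradiction.

Hence $e_D<0<e_N$ for $1<g<2$, and the second alternative of (7) holds for $g$ slightly above 2. This proves (a).

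If $\mathcal P'(E)$ vanished, $\partial_Er$ would be a Neumann solution of (12) at $g=2$. That is impossible, since $e_0<0<e_N$ there. As $\mathcal P\to\infty$ when $E\to1/6$, we conclude that $\mathcal P'>0$.

On $\Pi_{2,3}$ we have $\dot X\cdot W\dot X=r\dot r^2/4$, so $\kappa=\mathcal P'\mathcal I/2>0$. Proposition 1(b) proves (b). ∎

By Proposition 1(a), a small contraction therefore gives a larger exponent than a small dilatation on all tori sufficiently close to an elliptic $\Pi_i$. This is the type of inversion that Ref. [4] reports inside an island.

Theorem 4 also disproves (R1) as a general statement. The orbit $\Pi_1$ changes between elliptic and hyperbolic infinitely often as $E\to1/6$ [16,17]. Fix any $0<q<1$ and approach a transition from the hyperbolic side. Then $\lambda^{(1)}>0$ tends to zero, while the exponent of (12) stays bounded away from zero. Near the transition, $\lambda^{(q)}>\lambda^{(1)}>0$.

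#### 2. The diamagnetic problem

In the regularized variables of Ref. [4],

$$\mathcal H=\tfrac12(p_u^2+p_v^2)+\tfrac{\varepsilon}{2}(u^2+v^2)+\gamma u^2v^2(u^2+v^2)=2Z,$$

with $\varepsilon,\gamma,Z>0$. With $[k]=1+q+\dots+q^{k-1}$, the first row of $D^{(q)}F$ is

$$\big(-\varepsilon-4\gamma[3]u^2v^2-2\gamma v^4,\ \ -4\gamma[2]u^3v-2\gamma[4]uv^3\big).$$

The second row follows by exchanging $u$ and $v$, and the two columns.

On the orbit parallel to the field, $v\equiv0$, every term that involves $q$ vanishes. Its exponent is therefore independent of $q$. When this orbit is stable, Proposition 1(a) gives nearly vanishing exponents on the tori close to it, under either deformation.

The perpendicular orbit is $u=v=r(t)$, with

$$\ddot r=-\varepsilon r-6\gamma r^5,\qquad\dot r^2+\varepsilon r^2+2\gamma r^6=2Z.$$

**Theorem 5.** On the perpendicular orbit, $\lambda^{(q)}>0$ for every $0<q<1$. If $\varepsilon^3\ge\tfrac74\gamma Z^2$, then $\lambda^{(q)}=0$ for every $1\le q\le3/2$.

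*Proof.* The combinations $\xi_u\pm\xi_v$ satisfy

$$\ddot\xi+(\varepsilon+g_\pm\gamma r^4)\xi=0,\tag{13}$$

$$g_+=12+10q+6q^2+2q^3,\qquad g_-=-2q(1-q+q^2).$$

Take $t=0$ at a turning point and $L=\mathcal P/4$. All the eigenvalues decrease strictly with the coefficient $g$ in (13). The solutions $r$ and $\dot r$ show that $e_{ND}=0$ at $g=6$ and $e_{DN}=0$ at $g=30$. (For $\varepsilon=0$ these values, and the value 48 below, are known band edges [18].)

**Contraction.** For $0<q<1$ we have $12<g_+<30$. Hence $e_{ND}<0<e_{DN}$, and the exponent is positive.

**Dilatation, symmetric mode.** At $q=1$ this mode has the periodic solution $\dot r$, so its exponent is zero. For $1<q\le3/2$ we have $30<g_+\le189/4<48$. By (7), it suffices to show that $e_D$ and $e_N$ are positive at $g=48$.

The function $w=r^2$ is monotone on $[0,L]$ and satisfies

$$\dot w^2=8Zw-4\varepsilon w^2-8\gamma w^4,\qquad\ddot w=4Z-4\varepsilon w-16\gamma w^3.$$

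Differentiating the second equation shows that $\dot w$ is the first Dirichlet eigenfunction at $g=48$, with $e_D=3\varepsilon>0$.

To treat $e_N$, rescale $r$ so that $\max w=1$. This changes $\gamma$ and $Z$, and makes $2Z=\varepsilon+2\gamma$. Put $Q=\varepsilon+48\gamma w^2$ and $\phi=5w+w^3$. Then

$$p:=\ddot\phi+Q\phi=\varepsilon(10-15w+30w^2-35w^3)+\gamma(20+60w^2+160w^3-48w^5).$$

With primes denoting $d/dw$,

$$pQ'-p'Q=15\varepsilon^2(1-4w+7w^2)+120\varepsilon\gamma w(7-10w+16w^3)+384\gamma^2w(5-20w^3+18w^5).$$

The minima of the three brackets over $w\ge0$ are $3/7$, $7-\tfrac{20}{3}\sqrt{5/24}$ and $5-8(2/3)^{3/2}$, all positive. So $p/Q$ is strictly monotone in $w$.

Suppose that $e_N=0$, with an eigenfunction $\xi$ that changes sign at $w=w_*$. Testing (13) against $1$ and $\phi$ gives $\int Q\xi\,dt=\int p\,\xi\,dt=0$. But $p-(p/Q)(w_*)\,Q$ changes sign only at $w_*$, so it cannot be orthogonal to $\xi$.

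Thus $e_N$ never vanishes for $\varepsilon>0$, $\gamma\ge0$. It equals $3\varepsilon$ at $\gamma=0$, so by continuity it is always positive.

**Dilatation, antisymmetric mode.** We return to the original scaling. For $1\le q\le3/2$ we have $-21/4\le g_-<0$, so $e_{ND}$ and $e_{DN}$ are positive. Let a bar denote the time average. The virial identity and the energy relation give

$$2Z=\overline{2\varepsilon r^2+8\gamma r^6}\ \ge\ 8\sqrt{\varepsilon\gamma}\;\overline{r^4}.$$

A constant test function now yields

$$e_0<-\varepsilon+\tfrac{21}{4}\gamma\,\overline{r^4}\le-\varepsilon+\tfrac{21}{16}Z\sqrt{\gamma/\varepsilon}\le0,$$

because $(21/16)^2<7/4$. The first alternative of (7) applies. ∎

Under the same energy condition, Proposition 1(a) gives

$$\lambda^{(1/2)}>\lambda^{(3/2)}$$

on every torus sufficiently close to the perpendicular orbit. With $Z=1$, the condition holds at $\varepsilon=3$ for all $\gamma\le15$. These are the energy and the two values of $q$ at which Ref. [4] reports an unexplained inversion. The perpendicular orbit passes through $v=0$, $p_v=\pm\sqrt2$, on the line of initial conditions scanned there.

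## IV. CONCLUSION

The response of a KAM torus to a small q-deformation is governed by the product of its twist matrix $T$ and the averaged deformation $M$. Once the frequencies are rationally independent, their arithmetic plays no role at leading order. The spectrum of $TM$ decides whether dilatation, contraction or both destabilize the torus. This accounts for rule (R2) of Ref. [4] and for its exceptions.

In the Hénon-Heiles problem the criterion is explicit. In the limit $E\to0$ followed by $q\to1$, both deformations destabilize the fraction

$$\sqrt{5/21}+\sqrt{u_+}-\sqrt{u_-}\approx0.858$$

of the energy surface. In the diamagnetic problem, the inversion between contraction and dilatation is proved at the finite values of $q$ used in the simulations.

Rule (R1) holds on Hénon horseshoes with $a\ge(2+\sqrt2)(1+|b|)^2$, and fails for some hyperbolic Hénon-Heiles orbits. Our results do not decide it for the large chaotic seas at high energy, or for Hénon attractors that meet the strip $|x|\le2\sqrt{|b|}/(1+q)$. They also do not give the Hénon-Heiles exponents of individual tori at $E=1/8$ and $q=1/2$ or $3/2$.
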